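\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Exact Bandwidth Limit for Storage of a Quantum Dot Photon in a Free-Space Atomic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photons from semiconductor quantum dots (QDs) have a sharp leading edge and last about a nanosecond, which places them outside the adiabatic regime of an atomic quantum memory. Their storage in free-space ensembles has so far been optimized numerically. Here, we determine the global optimum analytically. We prove that no control of a passive, single-pass memory can reduce the transmitted energy below that in the first lobe of the freely propagating optical precursor. For three-level atoms, and for multi-level atoms with proportional signal and control couplings, we construct a control pulse that reaches this bound up to a correction inversely proportional to the optical depth. For a 1~ns photon in $^{87}$Rb at an optical depth of 150, the storage (total) efficiency of 46\% (28\%) calculated by Rakher, Warburton, and Treutlein rises to at least 53\% (44\%) with the same levels and equations of motion, and to at least 62\% (54\%) with stretched states. A square resonant pulse of 27~mW already gives 58\% (50\%). At this optical depth, no passive single-pass scheme on either $D$ line can exceed 79.6\%.
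\end{abstract}

\maketitle

\section{Introduction}

A quantum network needs sources that emit single photons quickly and memories that can hold them. Semiconductor quantum dots (QDs) and atomic ensembles are among the best devices for these two tasks. Vapor memories with suitable bandwidths have been built~\cite{Wolters}, and QD photons have been stored and recalled~\cite{Thomas,Maass}, so far with low efficiency. One obstacle is the waveform of the photon, which rises abruptly and then decays much faster than the atomic excited state.

For long pulses, Gorshkov \textit{et al.} found the optimal control of a $\Lambda$-type ensemble and showed that its efficiency depends only on the optical depth~\cite{Gorshkov2}. For short pulses they turned to gradient ascent~\cite{Gorshkov4}. Rakher, Warburton, and Treutlein applied this method to a four-level model of $^{87}$Rb and obtained a storage (total) efficiency of 46.0\% (28.9\%) for a 1~ns photon at an optical depth of 150~\cite{Rakher}. Later free-space work developed particular fast protocols~\cite{Vivoli,ATS}, optimized Gaussian controls numerically~\cite{Shinbrough}, and estimated the bandwidth limit heuristically from linear absorption~\cite{ShinbroughRev}. More is known for resonators. There, the non-adiabatic problem has been treated numerically~\cite{Giannelli} and with an analytic ansatz~\cite{Kollath}, and stationary designs obey sharp bandwidth bounds~\cite{Churilov}. To our knowledge, the free-space optimum for a prescribed short photon has remained unknown.

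Here, we find this optimum for every photon with a monotonically decaying envelope, in the limit where the photon is short compared to the atomic lifetime. Away from that limit we bracket it by explicit bounds, which differ by 1.4 to 3.9 percentage points in the $^{87}$Rb examples. It is well known that a sharp front crosses an ensemble as an optical precursor, even at the single-photon level~\cite{Wei,Zhang}. We show that the first lobe of this precursor is an unavoidable loss under any control, and that the rest of the photon can be stored.

Section~\ref{sec:model} reviews the model. Section~\ref{sec:upper} proves the upper bound, and Sec.~\ref{sec:control} constructs the control that reaches it. These results are applied to $^{87}$Rb in Sec.~\ref{sec:Rb}, to non-ideal photons in Sec.~\ref{sec:imperfect}, and to larger optical depths in Sec.~\ref{sec:highOD}. We conclude in Sec.~\ref{sec:conc}. Appendices~\ref{app:dressed} and \ref{app:retrieval} contain two supporting derivations, and Appendix~\ref{app:numbers} gives the series from which our numbers follow. No simulations are used.

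\section{Review of Photon Storage in a Multi-level Ensemble}\label{sec:model}

We use the model of Ref.~\cite{Rakher}, written for any number $n$ of excited states. The atoms start in $\ket{g}$. The signal $\E$ couples $\ket{g}$ to the excited states, and a control $\Omega$ couples these to the storage state $\ket{s}$. With position $z\in[0,1]$ and co-moving time $\tau$, the polarizations $\bm P=(P_1,\dots,P_n)$ and the spin wave $S$ obey
\begin{align}
\partial_z\E&=i\sqrt{d\gamma}\,\bm\mu_g\cdot\bm P,\label{eq:E}\\
\partial_\tau\bm P&=(i\delta_g-i\Delta-\gamma)\bm P+i\Omega\bm\mu_sS+i\sqrt{d\gamma}\,\bm\mu_g\E,\\
\partial_\tau S&=i(\delta_g-\delta_s)S+i\Omega^*\bm\mu_s\cdot\bm P.\label{eq:S}
\end{align}
Here $\Delta$ is the diagonal matrix of excited-state splittings, $\delta_g$ and $\delta_s$ are the detunings, and $\gamma$ is the polarization decay rate. The real vectors $\bm\mu_g$ and $\bm\mu_s$ list the dipole moments relative to the cycling transition, on which the standard optical depth is $2d$. The input is normalized and begins at $\tau=0$, when $\bm P$ and $S$ vanish. The storage efficiency $\eta_s$ is the final value of $\int_0^1|S|^2dz$. The total efficiency $\eta_{tot}$ includes backward retrieval.

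Two effective optical depths will appear,
\begin{equation}
D_+=d\,|\bm\mu_g|^2,\qquad D=d\,\frac{(\bm\mu_g\cdot\bm\mu_s)^2}{|\bm\mu_s|^2}.
\end{equation}
The upper bound involves $D_+$ and the control pulse involves $D$. They are equal for a three-level atom, and more generally whenever $\bm\mu_g$ and $\bm\mu_s$ are proportional. We use the dimensionless time $t=D_+\gamma\tau$ in Sec.~\ref{sec:upper} and $t=D\gamma\tau$ in Sec.~\ref{sec:control}. The input envelope in these units is $f(t)$, with $\int_0^\infty f^2dt=1$. We assume that $f$ is positive, continuously differentiable, and nonincreasing for $t\ge0$.

Without control or decay, a resonant two-level medium has a real field $F$ and a polarization $iA$ that satisfy
\begin{equation}
\partial_zF=-A,\qquad\partial_tA=F.\label{eq:free}
\end{equation}
Let $V$ denote integration from $0$ to $t$, and define
\begin{equation}
j(x)=J_0(2\sqrt x)=\sum_{k\ge0}\frac{(-x)^k}{(k!)^2}.
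\end{equation}
The familiar solution~\cite{Crisp,Gorshkov2} with input $f$ and $A(z,0)=0$ is
\begin{equation}
F=e^{-zV}f,\qquad A=\int_0^tj\big(z(t-t')\big)f(t')\,dt'.\label{eq:freesol}
\end{equation}
The function $j$ decreases from 1 to its first zero at $x_0\approx1.4458$, and $|j|,|j'|\le1$ for $x\ge0$. We also write $V_z$ for integration from $0$ to $z$, so that $e^{-hV_z}1=j(zh)$. Norms and inner products of functions of $z$ are those of $L^2[0,1]$.

\section{Upper Bound on the Storage Efficiency}\label{sec:upper}

We prove the bound for a larger class of memories than Eqs.~\ref{eq:E}--\ref{eq:S}. Let $\bm x(z,t)$ collect any number of atomic coherences, initially zero, and let
\begin{equation}
\partial_z\E=i\bm u^\dagger\bm x,\qquad
\partial_t\bm x=-(iH+\Gamma)\bm x+i\bm u\,\E.\label{eq:general}
\end{equation}
The Hermitian matrix $H$, the damping matrix $\Gamma\ge0$, and the vector $\bm u$ are arbitrary locally bounded functions of $z$ and $t$, subject only to $|\bm u|\le1$. This covers any number of control fields, chirps, gradients, and inhomogeneous broadening. It excludes gain, back-reflection, and multiple passes.

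Let $y(t)=F(1,t)$ be the freely transmitted field, and let $t_0$ be its first zero. We will show that every such memory obeys
\begin{equation}
\boxed{\;\eta_s\le\eta_*\equiv1-\ell,\qquad\ell=\int_0^{t_0}y(t)^2\,dt.\;}\label{eq:upper}
\end{equation}
The proof weights the local energy balance with suitable multipliers, in the spirit of the conservation-law bounds of Refs.~\cite{Kuang,ZhangMiller}. In the present problem the optimal multipliers can be written down explicitly.

We first need some signs. For $t\le x_0$, Eq.~\ref{eq:freesol}, $j'\le0$, and the monotonicity of $f$ give
\begin{equation}
y(t)=f(t)+\int_0^tj'(t-t')f(t')\,dt'\le f(t)j(t).\label{eq:yj}
\end{equation}
Since $y(0)>0$, the first zero exists and $t_0\le x_0$. Hence $A>0$ for $0<t\le t_0$, and $F=y+\int_z^1A\,dz'\ge y>0$ for $t<t_0$. It follows that
\begin{equation}
\partial_tF=f'-\int_0^zF\,dz'\le0\qquad(t\le t_0),\label{eq:Fdot}
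\end{equation}
and in particular $y'\le0$.

Next we propagate the first lobe of $y$ backward from the exit face. For $t\le t_0$, set
\begin{align}
B(z,t)&=\int_0^{t_0-t}j\big((1-z)t'\big)\,y(t+t')\,dt',\\
G(z,t)&=-\int_0^{t_0-t}j\big((1-z)t'\big)\,y'(t+t')\,dt'.\label{eq:G}
\end{align}
Because $y(t_0)=0$, this is Eq.~\ref{eq:freesol} for the input $y$ in the reflected variables $1-z$ and $t_0-t$. Therefore
\begin{equation}
\partial_zG=B,\qquad\partial_tB=-G,
\end{equation}
with $G(1,t)=y(t)$ and $B(z,t_0)=0$. Since $0\le j\le1$ in these integrals, $B\ge0$ and $0\le G\le y$.

For $0<t<t_0$, define
\begin{equation}
\alpha=\frac GF,\qquad\beta=\frac BA,\qquad\sigma=AG+BF.
\end{equation}
All three are nonnegative, $\alpha\le1$, and $\alpha(1,t)=1$. Direct calculation gives
\begin{equation}
\partial_z\alpha=\frac{\sigma}{F^2},\quad
\partial_t\beta=-\frac{\sigma}{A^2},\quad
\alpha+\beta=\frac{\sigma}{AF}.
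\end{equation}

Now take any solution of Eq.~\ref{eq:general}, with any square-integrable input. Its intensity $I=|\E|^2$ and excitation density $N=|\bm x|^2$ satisfy
\begin{equation}
\partial_zI=-R,\qquad\partial_tN\le R,\qquad|R|\le2\sqrt{IN},\label{eq:balance}
\end{equation}
where $R=2\,\mathrm{Re}(i\E\,\bm x^\dagger\bm u)$. The controls have dropped out. We obtain the pointwise inequality
\begin{align}
\partial_z(\alpha I)-\partial_t(\beta N)
&\ge\sigma\left[\frac{I}{F^2}+\frac{N}{A^2}-\frac{R}{AF}\right]\nonumber\\
&\ge\sigma\left[\frac{\sqrt I}{F}-\frac{\sqrt N}{A}\right]^2\ge0.\label{eq:key}
\end{align}
Integrating over $0\le z\le1$ and $\epsilon\le t\le t_0-\epsilon$, and using $\beta N\ge0$ at the later time, yields
\begin{equation}
\int_\epsilon^{t_0-\epsilon}\!\big[I(1,t)-\alpha(0,t)I(0,t)\big]dt\ge-\int_0^1\beta N\big|_{t=\epsilon}\,dz.
\end{equation}
The right side vanishes as $\epsilon\to0$. Indeed, $\beta(z,\epsilon)=O(1/\epsilon)$ uniformly in $z$, while Eqs.~\ref{eq:general} and \ref{eq:balance} give
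\begin{equation}
N(z,\epsilon)\le\Big[\int_0^\epsilon|\E(z,t)|\,dt\Big]^2\le\epsilon\int_0^\epsilon I(0,t)\,dt.
\end{equation}
Thus, for every input and every control,
\begin{equation}
\int_0^{t_0}I(1,t)\,dt\ge\int_0^{t_0}\alpha(0,t)\,I(0,t)\,dt.\label{eq:linear}
\end{equation}

It remains to evaluate the right side for $I(0,t)=f^2$. We have $\partial_z(FG)=FB-AG=\partial_t(AB)$, and $AB$ vanishes at $t=0$ and $t=t_0$. Integration over the rectangle gives
\begin{equation}
\int_0^{t_0}G(0,t)f(t)\,dt=\int_0^{t_0}y^2\,dt=\ell.\label{eq:Gf}
\end{equation}
At least the energy $\ell$ has therefore left the medium by the time $t_0$. By Eq.~\ref{eq:balance}, at most $1-\ell$ is in the atoms at any later time. A protocol that ends before $t_0$ is covered by setting $\bm u=0$ and $\Gamma=0$ after its end. This proves Eq.~\ref{eq:upper}.

\section{A Control Pulse That Reaches the Bound}\label{sec:control}

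We return to Eqs.~\ref{eq:E}--\ref{eq:S} with a single, spatially uniform control. Assume $D>0$, choose the sign of $\ket{s}$ so that $\bm\mu_g\cdot\bm\mu_s>0$, and let $\bm b=\bm\mu_s/|\bm\mu_s|$. For a mixing angle $0\le\theta(\tau)<\pi/2$ and a large frequency $\Lambda$, take
\begin{align}
\delta_g&=\delta_s=\bm b\cdot\Delta\bm b-\Lambda,\nonumber\\
\Omega(\tau)&=\frac{\Lambda\tan\theta}{|\bm\mu_s|}\exp\Big[-i\Lambda\int_0^\tau\tan^2\theta\,d\tau'\Big].\label{eq:pulse}
\end{align}
This is a Raman pulse whose chirp cancels its own light shift. It keeps one dressed state, with excited-state amplitude $c=\sin\theta$, resonant with the signal. Appendix~\ref{app:dressed} shows that as $\Lambda\to\infty$ the amplitude $a$ of this state obeys
\begin{equation}
\partial_ta=-c^2\,(D^{-1}+V_z)\,a+cf,\label{eq:reduced}
\end{equation}
and that any square-integrable $c(t)\in[0,1]$ can be realized to arbitrary accuracy. Up to a constant phase, the final $a$ is the stored spin wave.

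Equation~\ref{eq:reduced} describes a medium with a tunable dipole moment. As in Refs.~\cite{Gorshkov2,Nunn,Heshami}, we solve it with the effective time $h=\int_0^tc^2dt'$ and the effective input $\varphi=f/c$. If $h$ ends at $h_f$, the stored wave is
\begin{equation}
a(z)=\int_0^{h_f}e^{-(h_f-h)/D}\,j\big(z(h_f-h)\big)\,\varphi(h)\,dh.\label{eq:a}
\end{equation}

We choose $c$ so that a lossless medium would transmit the first lobe and nothing else. This is a free-space counterpart of impedance matching in a cavity~\cite{FYL,Dilley}, where non-adiabatic strategies also switch behavior at a critical time~\cite{Kollath}. Let $Y(h)=y(h)$ for $h\le t_0$ and $Y(h)=0$ afterward, and define $\varphi=e^VY$. Since $V$ is causal, $\varphi=f$ for $h\le t_0$. For $h\ge t_0$,
\begin{equation}
\varphi(h)=\int_0^{t_0}k(h-t)\,y(t)\,dt,\quad
k(x)=\sum_{i\ge0}\frac{x^i}{i!\,(i+1)!}.\label{eq:phi}
\end{equation}
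Thus, after $t_0$, the function $\varphi$ is positive, increasing, and convex, starting from $f(t_0)$. The control is defined by
\begin{equation}
\int_0^{h(t)}\varphi^2\,dh'=\int_0^tf^2\,dt',\qquad
c(t)=\frac{f(t)}{\varphi(h(t))}.\label{eq:c}
\end{equation}
Differentiation confirms that $dh/dt=c^2$, and $h_f=h(\infty)$ is finite. We have $c=1$ up to $t_0$. Afterward $f$ does not increase while $\varphi$ does, so $c\le1$ as required.

To find the efficiency, extend the free solution $(F,A)$ beyond $t_0$ using the input $\varphi$, and extend $G$ and $B$ by zero. The output is $Y$, so energy conservation gives $\|A_f\|^2=\eta_*$ for $A_f=A(\cdot,h_f)$.

The pair $(F-G,A+B)$ also solves Eq.~\ref{eq:free}, and its field vanishes at $z=1$. Hence $\partial_h(A+B)=F-G=V_z^\dagger(A+B)$, and so $A+B=e^{-(h_f-h)V_z^\dagger}A_f$. The field of this pair at $z=0$ is
\begin{align}
\chi(h)&\equiv\varphi(h)-G(0,h)\nonumber\\
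&=\int_0^1j\big(z(h_f-h)\big)A_f(z)\,dz.
\end{align}
Since $0\le G\le y\le f$ on $[0,t_0]$, we have $0\le\chi\le\varphi$. Equation~\ref{eq:Gf} gives $\int_0^{h_f}\chi\varphi\,dh=\eta_*$. From Eq.~\ref{eq:a} and $e^{-x}\ge1-x$,
\begin{equation}
\langle A_f,a\rangle=\int_0^{h_f}e^{-(h_f-h)/D}\chi\varphi\,dh\ge\eta_*-\frac MD,\label{eq:overlap}
\end{equation}
where
\begin{equation}
M=\int_0^{h_f}(h_f-h)\,\chi\varphi\,dh\le h_f.
\end{equation}
Finally, $\|a\|^2\ge2\langle A_f,a\rangle-\|A_f\|^2$ yields
\begin{equation}
\boxed{\;\eta_s\ge\eta_*-2M/D.\;}\label{eq:lower}
\end{equation}

We read the spin wave out completely in the backward direction. Appendix~\ref{app:retrieval} shows that if $|a(1)|\le r$ and $|a'(z)|\le m$, then
\begin{equation}
\eta_{tot}\ge\eta_s-r^2\sqrt{\frac{2}{\pi D}}-\frac{m(2r+m)}{D}.\label{eq:tot}
\end{equation}
By Eq.~\ref{eq:a} and $|j|,|j'|\le1$, we may take
\begin{equation}
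m=\int_0^{h_f}(h_f-h)\,\varphi\,dh,\qquad r=\int_0^{t_0}y\,dt+\frac mD.\label{eq:rm}
\end{equation}

The constants $M$ and $m$ depend only on $f$. When $D=D_+$, the suprema of both $\eta_s$ and $\eta_{tot}$ over all controls therefore tend to $\eta_*$ as $D\to\infty$ at fixed $f$. This is the limit of a photon that is short compared to $1/\gamma$, and in this limit Eq.~\ref{eq:upper} is exact.

\section{Efficiencies for a QD Photon in $^{87}$R\lowercase{b}}\label{sec:Rb}

A QD with lifetime $T_1$ emits $f(t)=\xi^{-1/2}e^{-t/2\xi}$, where $\xi=D\gamma T_1$ (or $D_+\gamma T_1$ in the upper bound). Expanding $y=e^{-V}f$ gives
\begin{equation}
\sqrt\xi\,y=\sum_{i\ge0}\frac{(-t/\xi)^i}{i!}\sum_{k=0}^i\frac{\xi^k}{2^{i-k}\,k!},\label{eq:series}
\end{equation}
so $\eta_*$ is a function of $\xi$ alone. With $q=e^{-t_0/\xi}$ and $w=3[(1+\xi)^{1/3}-1]$, Appendix~\ref{app:numbers} shows that
\begin{align}
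M&\le t_0(1-\ell/2)-\xi(1-q)+w(\eta_*-q/2),\label{eq:M}\\
m&\le2\sqrt\xi\,\big[t_0-(2\xi-w)(1-\sqrt q)\big]+\tfrac12\sqrt{qw^3},\label{eq:m}\\
r&=2\sqrt\xi\,j(t_0)+m/D.\label{eq:r}
\end{align}
As in Ref.~\cite{Rakher}, we take $T_1=1$~ns and $d=75$, with $\gamma=\pi\times5.75$~MHz on the $D_1$ line and $\gamma=2\pi\times3.035$~MHz on the $D_2$ line.

\subsection{Optimal Storage}

Table~\ref{tab:results} compares our bounds with the gradient ascent results of Ref.~\cite{Rakher}. All of its cases have $D=D_+$.

\begin{table}[h]
\caption{Storage (total) efficiencies in percent for $T_1=1$~ns. The lower bounds are Eqs.~\ref{eq:lower} and \ref{eq:tot}, rounded down. The last column is the upper bound for all controls.}\label{tab:results}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
case&$d$&$D$&Ref.~\cite{Rakher}&lower bound&$\eta_*$\\\hline
1&75&18.75&45.7 (28.5)&46.4 (36.8)&50.3\\
2&75&25&46.0 (28.9)&53.4 (44.4)&56.9\\
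3&75&37.5&--&62.8 (54.8)&65.8\\
4&75&75&73.6 (63.4)&77.4 (70.6)&79.6\\
5&500&166.7&82 (76)&87.4 (82.0)&88.9\\\hline
\end{tabular}
\end{table}

Cases 1 and 2 use the $D_1$ line with the clock states $\ket{F=1,m_F=0}$ and $\ket{F=2,m_F=0}$. Case 1 keeps only the excited state with $F'=2$, for which $D=d/4$. Here the numerical storage efficiency turns out to be within five points of the global optimum.

Case 2 keeps both excited states and is the best configuration of Ref.~\cite{Rakher}. Its dipole vectors are $\bm\mu_s=-\bm\mu_g=(\sqrt{1/4},\sqrt{1/12})$, so $D=d/3$. The control of Eq.~\ref{eq:pulse} puts the oscillator strength of the second excited state to use.

Case 3 uses $\ket{g}=\ket{F=1,m_F=1}$ and $\ket{s}=\ket{F=2,m_F=1}$ with $\sigma^+$ light on the $D_1$ line. The only excited state is $\ket{F'=2,m_F'=2}$, with $\mu_g^2=1/2$ and $\mu_s^2=1/6$~\cite{Steck}. Such stretched states are familiar from narrowband memories~\cite{Hsiao,Wang}. Unlike the clock states, they are sensitive to magnetic fields to first order.

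Case 4 is the idealized three-level gas of Ref.~\cite{Rakher}, which has unit dipole moments and the $D_2$ linewidth. It also gives a ceiling for real $^{87}$Rb. The sum $|\bm\mu_g|^2$ over a fine-structure line is the expectation value of an operator on the electron spin. For any polarization, the eigenvalues of this operator are at most 1 on $D_2$ and $2/3$ on $D_1$. Every choice of states therefore satisfies $|\bm u|\le1$ in the time units of case 4, and none can store more than 79.6\% of the photon.

Two qualifications apply. First, Ref.~\cite{Rakher} retrieves with the time reverse of the storage pulse, so part of our gain in $\eta_{tot}$ comes from reading out completely. Second, the lower bounds are strong-control limits of Eqs.~\ref{eq:E}--\ref{eq:S}. In real atoms the 6.8~GHz ground-state splitting restricts $\Lambda$. This matters most in cases 2 and 5, where $\Lambda$ must be large compared to the excited-state splitting.

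\subsection{Storage with a Square Resonant Pulse}

Most of the gain in case 3 does not require a strong control. Take $\delta_g=\delta_s=0$ and a constant $\mu_s\Omega=1/(2T_1)$ that is switched off at $\tau=4T_1$. This is an Autler--Townes type of pulse~\cite{ATS}. Appendix~\ref{app:numbers} solves Eqs.~\ref{eq:E}--\ref{eq:S} for it, including decay, and finds
\begin{equation}
\eta_s\approx58.4\%,\qquad\eta_{tot}>50\%.\label{eq:square}
\end{equation}
The Rabi frequency is $\Omega=1.22$~ns$^{-1}$. With the power calibration and 350~$\mu$m waist of Ref.~\cite{Rakher}, this corresponds to 27~mW, compared with the 12~mW quoted there. Retrieval can use a longer pulse of the same power. A modulated diode laser thus comes within eight points of the storage limit for these states. As in Ref.~\cite{Rakher}, off-resonant coupling of the control to $\ket{g}$ is neglected.

\section{Non-ideal QD Photons}\label{sec:imperfect}

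Equation~\ref{eq:linear} involves only the input intensity, so the upper bound also holds in the presence of spectral wandering and pure dephasing. For a lower bound, we keep the control of Eq.~\ref{eq:c} and change the input to $\E_{\rm in}(t)$. Equation~\ref{eq:overlap} becomes
\begin{equation}
\langle A_f,a\rangle=\int_0^\infty\rho\,\E_{\rm in}\,dt,\qquad
\rho=c\,\chi\,e^{-(h_f-h)/D},
\end{equation}
where $0\le\rho\le f$.

An added Lorentzian linewidth $\Delta\omega$ from either mechanism multiplies the field correlation function by $e^{-\Delta\omega|\tau-\tau'|/2}$. Since $\rho f\le f^2$, the mean of $|\langle A_f,a\rangle|^2$ falls by at most the average of $1-e^{-\Delta\omega|\tau-\tau'|/2}$ over two independent emission times. Using $\eta_s\ge|\langle A_f,a\rangle|^2/\eta_*$, we find for the mean efficiency
\begin{equation}
\eta_s\ge\eta_*-\frac{2M}{D}-\frac1{\eta_*}\,\frac{\Delta\omega\,T_1}{2+\Delta\omega\,T_1}.
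\end{equation}
A line 3\% broader than the transform limit lowers the bound in case 3 by less than 2.3 points.

The leading edge also need not be perfectly sharp. A QD loaded in a time $T_L<T_1$ emits a real envelope with intensity $(e^{-\tau/T_1}-e^{-\tau/T_L})/(T_1-T_L)$~\cite{Rakher}. This lies below the ideal intensity by at most $e^{-\tau/T_L}/T_1$, whose integral is $T_L/T_1$. Since $0\le\alpha\le1$, Eq.~\ref{eq:linear} gives $\eta_s\le\eta_*+T_L/T_1$. Wherever $\E_{\rm in}<f$ we have $\rho(f-\E_{\rm in})\le f^2-\E_{\rm in}^2$, so the lower bound of Eq.~\ref{eq:lower} falls by at most $2T_L/T_1$. For $T_L=10$~ps these shifts are one and two points.

\section{Large Optical Depth}\label{sec:highOD}

Case 5 repeats case 2 with $d=500$ and raises the efficiencies from 82\% (76\%) to at least 87\% (82\%). On the $D_2$ line, Ref.~\cite{Rakher} found only 51\% (34\%) at this optical depth and attributed this to the second excited state. That configuration has $\bm\mu_g=(\sqrt{1/4},\sqrt{1/60})$ and $\bm\mu_s=(\sqrt{1/4},\sqrt{5/12})$, so $D=d/6\approx83.3$. Multiplying the function $c$ of case 4 by $\sqrt{0.9}$ reproduces the coupling of that case with less decay. Its lower bounds of 77\% (70\%) therefore apply. The saturation on $D_2$ is thus not a limit of the four-level model once detuned and chirped controls are allowed.

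The approach to unit efficiency is nevertheless slow. As $\xi\to\infty$, $\sqrt\xi\,y\to j$ uniformly on $[0,x_0]$, and hence $t_0\to x_0$. Therefore
\begin{equation}
\xi\,(1-\eta_*)\to\int_0^{x_0}j^2\,dx=x_0J_1(2\sqrt{x_0})^2\approx0.3897.
\end{equation}
For a 1~ns photon in $^{87}$Rb, a small storage error $\varepsilon$ requires a standard optical depth of at least about $41/\varepsilon$, whatever the control.

\section{Conclusion}\label{sec:conc}

We have shown that the bandwidth limit of a passive single-pass memory for a decaying photon is set by the first lobe of its precursor. The bound holds for any level structure and any control. When the signal and control couplings are proportional, one explicit uniform pulse reaches it up to a loss of order $1/D$. For a 1~ns QD photon in $^{87}$Rb at an optical depth of 150, the storage (total) efficiency can be at least 62\% (54\%), and 58\% (50\%) with a square diode-laser pulse. Exceeding 79.6\% requires something outside this class, such as a cavity or reshaping of the photon before it enters the cloud. We have not determined the exact optimum at finite $D$, for non-proportional couplings, or for slowly rising pulses.

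\appendix

\section{Reduction to One Dressed State}\label{app:dressed}

Let $\theta$ be twice continuously differentiable on a finite time interval, with $0\le\theta<\pi/2$. Insert Eq.~\ref{eq:pulse} into Eqs.~\ref{eq:E}--\ref{eq:S} and set $\bm x=(\bm P,\,S\exp[-i\Lambda\int_0^\tau\tan^2\theta\,d\tau'])$. Integrating Eq.~\ref{eq:E} to eliminate $\E$ gives
\begin{equation}
\partial_\tau\bm x=(-i\Lambda H_1+\mathcal B)\bm x+i\sqrt{d\gamma}\,\bm\mu_g\E(0,\tau),\label{eq:op}
\end{equation}
where
\begin{align}
H_1&=\begin{pmatrix}\bm 1&-\bm b\tan\theta\\-\bm b^T\tan\theta&\tan^2\theta\end{pmatrix},\\
\mathcal B&=-i(\Delta-\bm b\cdot\Delta\bm b)-\gamma-d\gamma\,\bm\mu_g\bm\mu_g^TV_z.
\end{align}
The operator $\mathcal B$ and the source act only on the $\bm P$ components. Since $V_z+V_z^\dagger\ge0$, the homogeneous evolution does not increase the norm, for any $\Lambda$.

The matrix $H_1$ has the null vector $\bm\psi=(\bm b\sin\theta,\cos\theta)$. Its other eigenvalues equal $1$ or $1+\tan^2\theta$. Let $\bm x_0=ia\bm\psi$, where $a$ solves Eq.~\ref{eq:reduced}. Because $\bm\psi\cdot\partial_\tau\bm\psi=0$, Eq.~\ref{eq:reduced} is exactly the component of Eq.~\ref{eq:op} along $\bm\psi$ for this ansatz. The residual
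\begin{equation}
\bm e=\partial_\tau\bm x_0-\mathcal B\bm x_0-i\sqrt{d\gamma}\,\bm\mu_g\E(0,\tau)
\end{equation}
is therefore orthogonal to $\bm\psi$ at each $z$. It is continuously differentiable in $\tau$ and independent of $\Lambda$.

Put $\bm x_1=(i/\Lambda)H_1^{-1}\bm e$, with the inverse taken on the complement of $\bm\psi$. Then $\bm x-\bm x_0-\bm x_1$ obeys Eq.~\ref{eq:op} with the source replaced by $\mathcal B\bm x_1-\partial_\tau\bm x_1$. This source and the initial value are both $O(1/\Lambda)$. Hence $\|\bm x-\bm x_0\|=O(1/\Lambda)$ uniformly on the interval. If $\theta$ ends at zero, $\bm x_0$ ends as a pure spin wave.

The ideal $c(t)$ of Eq.~\ref{eq:c} reaches 1 and has an infinite tail. It can be approximated in $L^2(0,\infty)$ by a smooth $\tilde c\in[0,1)$ that vanishes after a finite time. The evolution in Eq.~\ref{eq:reduced} is contractive and has $\|a\|\le1$, so the two solutions differ by at most
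\begin{equation}
\|c-\tilde c\|_{L^2}+(1+D^{-1})\,\|c^2-\tilde c^2\|_{L^1}.
\end{equation}
Choosing first $\tilde c$ and then $\Lambda$ gives bounded pulses of finite length whose spin waves are arbitrarily close to Eq.~\ref{eq:a}.

The same argument applies to backward retrieval. There is then no input, $\theta$ starts at zero, and $V_z^\dagger$ replaces $V_z$. The emitted field converges because it is a bounded linear functional of $\bm x$.

\section{Loss During Retrieval}\label{app:retrieval}

Extend the real spin wave $a$ by zero for $z>1$, and let $\hat a(h)=\int_0^\infty j(zh)a(z)\,dz$. This Hankel transform preserves the $L^2(0,\infty)$ norm. In effective time, backward retrieval obeys $\partial_ha=-(D^{-1}+V_z^\dagger)a$ and emits the field $e^{-h/D}\hat a(h)$, up to a sign. Complete readout therefore gives
\begin{align}
\eta_{tot}&=\int_0^\infty e^{-2h/D}\hat a^2\,dh=\iint K\,a(z)a(z')\,dz\,dz',\nonumber\\
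K&=\frac D2\,e^{-D(z+z')/2}I_0\big(D\sqrt{zz'}\big).
\end{align}
This is the kernel of Ref.~\cite{Gorshkov2}. It is shown there that for three-level atoms the same formula holds for any control that empties the medium.

The kernel is positive and symmetric, with $\int_0^\infty K\,dz'=1$. The loss $\eta_s-\eta_{tot}$ can thus be written in two ways,
\begin{align}
Q[a]&=\int_0^\infty\big(1-e^{-2h/D}\big)\hat a^2\,dh\nonumber\\
&=\frac12\int_0^\infty\!\!\int_0^\infty K\,[a(z)-a(z')]^2\,dz\,dz'.
\end{align}
Let $\bar a=r+m(1-z)$ on $[0,1]$, and zero beyond. Then $|a(z)-a(z')|\le|\bar a(z)-\bar a(z')|$ for all $z,z'$, so the second form gives $Q[a]\le Q[\bar a]$.

The transform of $\bar a$ is $-rj'+mj''$. The first form then gives $Q[\bar a]=r^2Q_0+2rmQ_1+m^2Q_2$. Here $Q_0=e^{-D}[I_0(D)+I_1(D)]$ is the loss for a flat spin wave~\cite{Gorshkov2}, and
\begin{equation}
Q_0=\frac4\pi\int_0^1e^{-2Dv^2}\sqrt{1-v^2}\,dv\le\sqrt{\frac2{\pi D}}.
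\end{equation}
An integration by parts and $\int_0^\infty j'^2dh=1$ give
\begin{equation}
Q_1=\frac1D\int_0^\infty e^{-2h/D}j'^2\,dh\le\frac1D.
\end{equation}
Finally, $j''(h)=J_2(2\sqrt h)/h$ gives
\begin{equation}
Q_2\le\frac2D\int_0^\infty h\,j''^2\,dh=\frac4D\int_0^\infty\frac{J_2(x)^2}{x}\,dx=\frac1D.
\end{equation}
Together these prove Eq.~\ref{eq:tot}.

\section{Evaluation of the Efficiencies}\label{app:numbers}

We first derive Eqs.~\ref{eq:M}--\ref{eq:r} for the exponential photon. Let $W=h_f-t_0$. The series
\begin{equation}
3k'(x)-k(x)=\frac12-\sum_{i\ge2}\frac{(i-1)\,x^i}{i!\,(i+2)!}
\end{equation}
is positive on $[0,x_0]$, where the sum is below 0.06. By Eq.~\ref{eq:phi} and convexity, $\varphi(h)\ge f(t_0)[1+(h-t_0)/3]$ for $h\ge t_0$. The energy arriving after $t_0$ is $\int_{t_0}^{h_f}\varphi^2dh=q=\xi f(t_0)^2$. Hence $(1+W/3)^3-1\le\xi$, that is, $W\le w$.

Since $\varphi$ increases after $t_0$,
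\begin{equation}
\int_0^{h_f}(h_f-h)\varphi^2dh\le t_0+(W-\xi)(1-q)+\frac{Wq}2.
\end{equation}
Equation~\ref{eq:Fdot} gives $y''=f''-\int_0^1\partial_tF\,dz>0$. By Eq.~\ref{eq:G}, $G(0,h)f(h)$ is then nonincreasing, and by Eq.~\ref{eq:Gf}
\begin{equation}
\int_0^{t_0}(h_f-h)\,G(0,h)f(h)\,dh\ge\ell\,(W+t_0/2).
\end{equation}
Subtracting gives Eq.~\ref{eq:M} with $W$ in place of $w$. The coefficient of $W$ is positive, because $y\le f$ implies $\eta_*\ge q$. We may therefore replace $W$ by $w$.

For Eq.~\ref{eq:m}, the integral in Eq.~\ref{eq:rm} is elementary on $[0,t_0]$. The remainder is at most $(W/2)\int_{t_0}^{h_f}\varphi\,dh\le(W/2)\sqrt{Wq}$. For Eq.~\ref{eq:r}, differentiating Eq.~\ref{eq:freesol} gives $y=j(t)/\sqrt\xi-A(1,t)/(2\xi)$. Setting $t=t_0$ yields $\int_0^{t_0}y\,dt=A(1,t_0)=2\sqrt\xi\,j(t_0)$.

Table~\ref{tab:inputs} lists the resulting constants. The values of $t_0$ and $\ell$ come from Eq.~\ref{eq:series}, whose $i$th term is at most $1.75^i/i!$ in magnitude for $t\le t_0$ in all five cases.

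\begin{table}[h]
\caption{Constants used in Table~\ref{tab:results}. The last three columns are the right sides of Eqs.~\ref{eq:M}--\ref{eq:r}.}\label{tab:inputs}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
case&$\xi$&$t_0$&$\ell$&$M$&$m$&$r$\\\hline
1&0.3387&0.7023&0.4968&0.3666&0.5687&0.5097\\
2&0.4516&0.7882&0.4310&0.4367&0.7153&0.5046\\
3&0.6774&0.9081&0.3420&0.5503&0.9679&0.4841\\
4&1.4302&1.1061&0.2043&0.8067&1.6010&0.4151\\
5&3.0107&1.2521&0.1114&1.1449&2.5264&0.3254\\\hline
\end{tabular}
\end{table}

For the square pulse, let $p$ be the Laplace variable conjugate to $\tau/(2T_1)$, and let $\zeta=2\gamma T_1=0.036128$. Solving Eqs.~\ref{eq:E}--\ref{eq:S} in the Laplace domain shows that the field is multiplied by $\exp[-2\xi zp/(p^2+\zeta p+1)]$. Expanding in $z$, the spin wave at $\tau=4T_1$ is
\begin{equation}
S(z)=-2\sqrt\xi\,\sum_{i\ge0}\frac{(-2\xi z)^i}{i!}\,C_i,\label{eq:Ssq}
\end{equation}
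where $C_i$ is the inverse transform of $p^i(p+1)^{-1}(p^2+\zeta p+1)^{-i-1}$ evaluated at 2. Explicitly,
\begin{align}
C_i&=\sum_{k\ge0}b_{i,k}\,\frac{2^{i+k+2}}{(i+k+2)!},\\
b_{i,k}&=b_{i-1,k}-\zeta\,b_{i,k-1}-b_{i,k-2},
\end{align}
with $b_{-1,k}=(-1)^k$ for $k\ge0$ and $b_{i,k}=0$ for $k<0$. This gives $C_0,\dots,C_5=0.71180$, $0.50429$, $0.27793$, $0.12152$, $0.04365$, $0.01327$.

The transform that defines $C_i$ is the product of $1/p$, $1/(p+1)$, and $i+1$ factors $p/(p^2+\zeta p+1)$. Each factor has an inverse transform bounded by 1, so $|C_i|\le2^{i+2}/(i+2)!$. This controls the tail of Eq.~\ref{eq:Ssq}. For $\xi=0.6774$,
\begin{align}
-S(z)={}&1.1717-1.1246z+0.4199z^2-0.0829z^3\nonumber\\
&+0.0101z^4-0.0008z^5,
\end{align}
with errors below $3\times10^{-4}$ in $S$ and $2\times10^{-3}$ in $S'$. Integrating the square gives $\eta_s=0.584\pm0.001$. With $r=0.394$, $m=1.127$, and $D=37.5$, Eq.~\ref{eq:tot} limits the retrieval loss to 0.078, which establishes Eq.~\ref{eq:square}.

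\end{document}
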